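\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GE}{\operatorname{GE}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hn}{\ensuremath{(\mathrm H_n)}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
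\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title[Elementary generation over integral group rings]{Elementary generation and fixed point properties of linear groups over integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-abelian free group. We decide, degree by degree, whether the integral group ring $\Z F$ is generalized Euclidean in the sense of Cohn: the group $\GL_n(\Z F)$ is generated by elementary and diagonal matrices if and only if $n\neq2$. For $n\geq3$ we prove the same for the group ring, over any Euclidean domain, of any group acting on a hyperbolic space with displacement large in terms of $n$. Such results were known for coefficients in a field. As a consequence we obtain finite generation, compute the abelianization and characterize Kazhdan's property (T) for these linear groups.

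The main step is a description of the relations between elementary matrices over the group algebra with coefficients in a field, obtained by peak reduction. These relations allow us to remove the denominators from a factorization over $\Q$, one prime at a time.
\end{abstract}

\maketitle

\section{Introduction}

Can every invertible matrix over an integral group ring $\Z\Gamma$ be made diagonal by row operations? If the matrix may first be enlarged by an identity block, this is a question about the Whitehead group of $\Gamma$. It was answered positively by Higman \cite{Higman} for the infinite cyclic group and by Stallings \cite{Stallings} for all free groups. These theorems do not bound the size of the block. The systematic study of the question with the size kept fixed began with Cohn \cite{Cohn1}. For a ring $R$, let $\GE_n(R)$ be the subgroup of $\GL_n(R)$ generated by the elementary and the diagonal matrices. One calls $R$ a \emph{$\GE_n$-ring} if $\GL_n(R)=\GE_n(R)$, and \emph{generalized Euclidean} if this holds for all $n$. Three lines of work bear on group rings.
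\begin{enumerate}
\item \emph{Coefficients in a field $k$.} Cohn \cite{Cohn1} proved that $kF$ is generalized Euclidean for every free group $F$. Building on a geometric argument of Hog-Angeloni \cite{Hog}, Avramidi and Delzant \cite{AD} proved that $k\Gamma$ is a $\GE_n$-ring if $\Gamma$ acts on a hyperbolic space with displacement large in terms of $n$.
\item \emph{Commutative group rings.} Suslin \cite{Suslin} proved that $\Z[\Z^r]$ is a $\GE_n$-ring for $n\geq3$, and Bachmuth and Mochizuki \cite{BM} that it is not a $\GE_2$-ring if $r\geq2$. For $r=1$ and $n=2$ a positive answer by Abramenko and Bux is announced in \cite{Abr2}.
\item \emph{Orders.} Extending \cite{Cohn2}, B\"achle, Janssens, Jespers, Kiefer and Temmerman \cite{BJJKT} found presentations of $\GE_2$ over orders with finitely many units. They used them to study abelianization and fixed point properties of unit groups of integral group rings of finite groups.
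\end{enumerate}

The integral group ring of a non-abelian free group falls under none of these. It has no weak algorithm, and the local methods of commutative algebra are not available. Habiro and Massuyeau \cite{HM}, who meet this ring in their work on automorphisms of free groups and handlebodies, record as open whether it is generalized Euclidean. We settle the question in every degree.

\begin{maintheorem}[Theorems \ref{thm:main}, \ref{thm:two} and \ref{thm:T}]\label{A}
Let $F$ be a non-abelian free group and $n\geq1$. The following properties are equivalent:
\begin{enumerate}
\item $\GL_n(\Z F)=\GE_n(\Z F)$,
\item $n\neq2$.
\end{enumerate}
If $F$ has finite rank, they are also equivalent to:
\begin{enumerate}[resume]
\item $\GL_n(\Z F)$ is finitely generated.
\end{enumerate}
\end{maintheorem}

The failure in degree $2$ is inherited from the commutative case, by an adaptation of the arguments in \cite{BM,Abr1}. The substance of Theorem~\ref{A} lies in the degrees $n\geq3$, where it shows that Stallings' theorem needs no stabilization at all. There we prove much more. We say that $\Gamma$ satisfies \Hn{} if it acts on a hyperbolic geodesic space, with hyperbolicity constant normalized as in Definition~\ref{def:H}, so that every non-trivial element moves every point by at least $100n^3$. Free groups satisfy \Hn{} for all $n$. For given $n$, so do the fundamental groups of closed hyperbolic manifolds of large enough injectivity radius, and so does some subgroup of finite index in any residually finite hyperbolic group.

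\begin{maintheorem}[Theorem \ref{thm:main}]\label{B}
Let $n\geq3$, let $\Gamma$ satisfy \Hn{} and let $P$ be a Euclidean domain. Then $\GL_n(P\Gamma)=\GE_n(P\Gamma)$.
\end{maintheorem}

Besides $\Z\Gamma$, this covers for instance $k[\Gamma\times\Z]$. Our displacement bound is larger than the one used over fields in \cite{AD}, and we have not tried to optimize it.

To pass from fields to $P$, generators for $\GL_n(k\Gamma)$ are not enough, and we need the relations too. The next result is the analogue for $k\Gamma$ of theorems of Steinberg for fields \cite[\S9]{Milnor} and of Silvester for free algebras \cite{Silvester}.

\begin{maintheorem}[Theorem \ref{thm:rel} and Corollary \ref{cor:fp}]\label{C}
Let $n\geq3$, let $\Gamma$ satisfy \Hn{} and let $k$ be a field. Every element of the Steinberg group $\St_n(k\Gamma)$ that maps to a monomial matrix lies in the subgroup generated by the elements $x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$, with $u\in k^*\Gamma$. If $k$ is finite, $\Gamma$ is finitely presented and $n\geq4$, then $\GL_n(k\Gamma)$ is finitely presented.
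\end{maintheorem}

Theorem~\ref{B} also yields a counterpart, for infinite groups, of the main theorem of \cite{BJJKT}. Recall that a group has \emph{property FA} if every action without inversion on a tree fixes a vertex, and \emph{property FAb} if all its subgroups of finite index have finite abelianization.

\begin{maintheorem}[Theorem \ref{thm:T}]\label{D}
Let $n\geq3$ and let $\Gamma$ be finitely generated and satisfy \Hn. Then $\GL_n(\Z\Gamma)^{ab}\cong\{\pm1\}\times\Gamma^{ab}$, and the commutator subgroup of $\GL_n(\Z\Gamma)$ has property \textup{(T)}. For $\GL_n(\Z\Gamma)$ itself, each of the properties \textup{(T)}, \textup{FA} and \textup{FAb} is equivalent to the finiteness of $\Gamma^{ab}$.
\end{maintheorem}

The proof uses a form of peak reduction, as does \cite[Section 3]{BJJKT}, which in turn builds on \cite{Cohn2}. There one follows a norm along the partial products of a relation and lowers its highest peak until only standard relations remain. The resulting presentation is then used to show that certain maps are well defined. We attach to each partial product a norm on a free module instead of a number. All peaks can then be cut at once, by taking the maximum with a fixed norm. This proves Theorem~\ref{C} in Section~\ref{sec:rel}. In Section~\ref{sec:main} we use Theorem~\ref{C} to define a transport of bases between neighbouring lattices, and we cut peaks a second time, now $p$-adically.

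Several ingredients are borrowed. Section~\ref{sec:weak} is a weighted version of the algorithm of Avramidi and Delzant and follows their strategy; we give a full proof because we need the weights. Changing a lattice one prime at a time is the method by which Bass \cite{Bass}, after Seshadri, showed that projective $\Z F$-modules are free. Contracting a semilattice by meets with shifts of a fixed element is familiar from buildings and Garside theory (cf.\ \cite{Bestvina}). The $3\times3$ matrix in Lemma~\ref{lem:Z} is a form of a device of Vaserstein \cite{Vaserstein}.

\section{Preliminaries}

Rings are associative and unital, and modules are right modules. The letter $k$ denotes a field. The group rings we consider have invariant basis number, because of the augmentation map.

\subsection{Linear groups and Steinberg groups}

We write an ordered basis as a row $b=(b_1,\dots,b_n)$, so that $\GL_n(R)$ acts on bases from the right. The elementary matrix $e_{ij}(a)$ replaces $b_j$ by $b_j+b_ia$. The elementary matrices generate $\E_n(R)$. This group is normalized by the group $\D_n(R)$ of invertible diagonal matrices, so $\GE_n(R)=\E_n(R)\D_n(R)$. A \emph{monomial matrix} is the product of a permutation matrix and an element of $\D_n(R)$. All monomial matrices lie in $\GE_n(R)$.

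For $n\geq3$ the \emph{Steinberg group} $\St_n(R)$ has generators $x_{ij}(a)$, for $i\neq j$ and $a\in R$, and relations
\begin{gather*}
x_{ij}(a)x_{ij}(a')=x_{ij}(a+a'),\qquad [x_{ij}(a),x_{jl}(a')]=x_{il}(aa')\quad(i\neq l),\\
[x_{ij}(a),x_{lm}(a')]=1\quad(j\neq l,\ i\neq m).
\end{gather*}
Let $\pi\colon\St_n(R)\to\E_n(R)$ send $x_{ij}(a)$ to $e_{ij}(a)$. Let $W$ be the subgroup generated by the elements $w_{ij}(u)=x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$, with $u$ a unit. Then $\pi(W)$ consists of monomial matrices. The group $\D_n(R)$ acts on $\St_n(R)$ by $x_{ij}(a)\mapsto x_{ij}(d_iad_j^{-1})$, and this action preserves $W$. We use three facts from \cite[\S9]{Milnor}.
\begin{enumerate}[label=(S\arabic*)]
\item For $w\in W$, the element $wx_{ij}(a)w^{-1}$ is the generator of $\St_n(R)$ corresponding to the elementary matrix $\pi(w)e_{ij}(a)\pi(w)^{-1}$.
\item The map $\pi$ is injective on the subgroup generated by the $x_{ij}(a)$ with $i<j$.
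\item If $R$ is a field, every element with monomial image lies in $W$. If $R$ is a finite field, $\pi$ is injective.
\end{enumerate}

\subsection{Hyperbolic spaces and norms}

\begin{definition}\label{def:H}
A group $\Gamma$ satisfies \Hn{} if it acts isometrically, from the right, on a geodesic metric space $X$, with distance written $|x,x'|$, such that
\begin{equation}\label{eq:four}
|y_1,y_2|+|y_3,y_4|\leq\max\{|y_1,y_3|+|y_2,y_4|,\ |y_1,y_4|+|y_2,y_3|\}+1
\end{equation}
for all $y_1,\dots,y_4\in X$, and $|x,xg|\geq100n^3$ for all $x\in X$ and $1\neq g\in\Gamma$.
\end{definition}

Every hyperbolic geodesic space satisfies \eqref{eq:four} after rescaling. A tree satisfies it at every scale, which is why free groups satisfy \Hn{} for all $n$.

Until the end of Section~\ref{sec:rel} we fix $n$, a group $\Gamma$ satisfying \Hn{} with its space $X$, and we put
\[
A=k\Gamma,\qquad C=(n+1)(2n+1).
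\]
A \emph{weighted point} is a pair $(c,r)\in X\times\R$. We identify $X$ with $X\times\{0\}$, let $\Gamma$ act on the first coordinate, and set $|(c,r),(c',r')|=|c,c'|+r+r'$. Inequality \eqref{eq:four} holds for weighted points, since each weight occurs once in each of the three sums.

Let $N$ be a free $A$-module of finite rank. A \emph{weighted basis} of $N$ is a basis $b$ together with a weighted point $y_i$ for each $b_i$. The elements $b_ig$, for $g\in\Gamma$, form a $k$-basis of $N$. We call them \emph{monomials}, and in expressions $|\cdot,\cdot|$ the monomial $b_ig$ stands for $y_ig$. For $x\in X$ and $0\neq v\in N$ put
\[
\nu_x(v)=\max_z|x,z|,\qquad \diam(v)=\max_{z,z'}|z,z'|,
\]
where $z$ and $z'$ run over the monomials occurring in $v$, with $z=z'$ allowed. Put $\nu_x(0)=-\infty$. We call $\nu$ the \emph{norm} of the weighted basis. It satisfies
\[
\nu_x(v+v')\leq\max\{\nu_x(v),\nu_x(v')\},\qquad \nu_{xg}(\lambda vg)=\nu_x(v)\quad(\lambda\in k^*,\ g\in\Gamma).
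\]
Moreover $\diam(\lambda vg)=\diam(v)$, and diameters are bounded below by twice the smallest weight. Two functions $\nu,\nu'$ are \emph{$\varepsilon$-close} if $|\nu_x(v)-\nu'_x(v)|\leq\varepsilon$ for all $x$ and all $v\neq0$.

\begin{lemma}\label{lem:centre}
Let $0\neq v\in N$.
\begin{enumerate}
\item There is a point $c\in X$, called a \emph{centre} of $v$, such that $\nu_x(v)$ differs from $|x,c|+\frac12\diam(v)$ by at most $1$, for all $x\in X$.
\item If $g\neq1$, there are monomials $z$ of $v$ and $z'$ of $vg$ with $|z,z'|\geq\diam(v)+100n^3-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varrho=\frac12\diam(v)$. Choose monomials $z_1,z_2$ of $v$ with $|z_1,z_2|=2\varrho$, and let $(c_1,r_1)$ and $(c_2,r_2)$ be their weighted points. Since $2r_i=|z_i,z_i|\leq2\varrho$, the numbers $\varrho-r_i$ are non-negative, and their sum is $|c_1,c_2|$. Hence some point $c$ on a geodesic from $c_1$ to $c_2$ has $|c,z_1|=|c,z_2|=\varrho$. By \eqref{eq:four}, every weighted point $y$ satisfies
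\begin{equation}\label{eq:far}
\max\{|z_1,y|,|z_2,y|\}\geq\varrho+|c,y|-1.
\end{equation}
Taking $y=x$ gives the lower bound in (1). Taking for $y$ a monomial $z$ of $v$ gives $|c,z|\leq\varrho+1$, hence the upper bound. For (2), apply \eqref{eq:far} to $vg$ and $y=c$. This gives a monomial $z'$ of $vg$ with $|c,z'|\geq\varrho+100n^3-1$. Now apply \eqref{eq:far} to $v$ and $y=z'$.
\end{proof}

\subsection{Grids}

Both peak reductions end with the following observation, which is proved by pushing a path across one square at a time.

\begin{remark}\label{rem:grid}
Suppose that sets are placed at the vertices of a finite rectangular grid, and bijections along its edges, so that every unit square commutes. Suppose that the left and right sides carry the same sets and maps, and that all maps in the top row are identities. Then the composite of the maps in the bottom row is the identity.
\end{remark}

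\section{A weak algorithm with weights}\label{sec:weak}

Let $N$ be a free $A$-module with a weighted basis and norm $\nu$. We show that a large cancellation between at most $n$ elements of $N$ allows one of them to be shortened.

\begin{proposition}\label[]{prop:weak}
Let $v_1,\dots,v_m$ be non-zero elements of $N$, with $m\leq n$. Suppose that for some $x\in X$ and some finitely supported non-zero family $(\lambda_{i,g})$ in $k$ we have
\[
\nu_x\Big(\sum_{i,g}\lambda_{i,g}v_ig\Big)<\max\{\nu_x(v_ig)\mid\lambda_{i,g}\neq0\}-C.
\]
Then for some $j$ there is an element $v'_j\in v_j+\sum_{i\neq j}v_iA$ with $v_j'=0$ or $\diam(v'_j)\leq\diam(v_j)-1$.
\end{proposition}

\begin{proof}
A \emph{term} of \emph{type} $i$ is a pair $u=(i,g)$ with $\lambda_u\neq0$. We also write $u$ for $v_ig$. After adding a constant to all weights we may assume that the maximum in the hypothesis is $0$. A monomial $z$ occurring in a term then has \emph{depth} $h(z)=-|x,z|\geq0$, and the monomials of $\sum\lambda_uu$ have depth greater than $C$. In each term $u$ choose a monomial $z_u$ of least depth, and put
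\[
h(u)=h(z_u),\qquad \omega(u)=\diam(u)+h(u),\qquad \rho(z,z')=|z,z'|+h(z)+h(z').
\]
From \eqref{eq:four}, applied to $z,z'',z',x$, and from the definitions we get
\begin{align}
\rho(z,z'')&\leq\max\{\rho(z,z'),\rho(z',z'')\}+1,\label{eq:ultra}\\
\rho(z,z_u)&\leq\omega(u)+h(z)\qquad\text{if $z$ occurs in $u$.}\label{eq:term}
\end{align}

Let $0\leq t\leq C$. Call two terms adjacent if they share a monomial of depth at most $t$. A \emph{$t$-cluster} is a non-empty connected set $J$ of terms of depth at most $t$. Let $\omega(J)$ be the largest value of $\omega$ on $J$. A term at which it is attained is a \emph{leader} of $J$.

\medskip\noindent\textbf{Claim.} Let $J$ be a $t$-cluster in which at most $q\leq n$ types occur.
\begin{enumerate}[label=(\alph*)]
\item A leader of $J$ is the only term of its type in $J$.
\item If $z,z'$ occur in terms of $J$, then $\rho(z,z')\leq\omega(J)+\max\{t,h(z),h(z')\}+2q$.
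\end{enumerate}

\noindent\emph{Proof of the claim.} We use induction on $q$. Let $u$ be a leader. Suppose that (a) fails, and take a shortest path in $J$ from $u$ to another term $u'$ of the same type. Its inner vertices, if there are any, form a $t$-cluster with at most $q-1$ types. Let $\zeta$ and $\zeta'$ be shared monomials of depth at most $t$ belonging to the first and the last edge of the path, with $\zeta=\zeta'$ if there is only one edge. For $z$ in $u$ and $z'$ in $u'$, consider the sequence
\[
z,\ z_u,\ \zeta,\ \zeta',\ z_{u'},\ z',
\]
omitting $\zeta'$ if there is only one edge. By \eqref{eq:term} and induction, the value of $\rho$ on consecutive members is at most $\omega(u)+\max\{t,h(z),h(z')\}+2(q-1)$. Apply \eqref{eq:ultra} at most four times and subtract $h(z)+h(z')$. This gives
\[
|z,z'|\leq\omega(u)+t+2q+2\leq\diam(u)+2C+2n+2.
\]
Since $2C+2n+4<100n^3$, this contradicts Lemma~\ref{lem:centre}(2). So (a) holds.

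By (a), every component of $J\setminus\{u\}$ has at most $q-1$ types. It also shares with $u$ a monomial of depth at most $t$. Induction, \eqref{eq:ultra} and \eqref{eq:term} therefore give
\[
\rho(z,z_u)\leq\omega(J)+\max\{t,h(z)\}+2q-1
\]
for every $z$ occurring in a term of $J$. One more use of \eqref{eq:ultra} proves (b), and the claim follows.

\medskip
Fix a term of depth $0$, and let $J_t$ be the largest $t$-cluster containing it. The sets $J_t$ increase with $t$. A monomial of depth at most $t$ that occurs in a term of $J_t$ occurs in no term outside $J_t$. It therefore cancels in $s_t=\sum_{u\in J_t}\lambda_uu$. So all monomials of $s_t$ have depth greater than $t$. If $u=(j,g)$ is a leader of $J_t$, then (b) shows that $s_t=0$ or
\[
\diam(s_t)\leq\omega(u)+2n-t=\diam(v_j)+h(u)+2n-t.
\]
If $h(u)\leq t-2n-1$, then by (a) we can take $v'_j=\lambda_u^{-1}s_tg^{-1}$.

It remains to find such a $t$. For $a=1,\dots,n+1$ put $t_a=a(2n+1)\leq C$, and let $u_a$ be a leader of $J_{t_a}$. If $h(u_a)>t_a-2n-1$ for all $a$, then the $u_a$ have different depths and are distinct. Two of them, say $u_a$ and $u_{a'}$ with $a<a'$, have the same type. Both lie in $J_{t_{a'}}$, which contradicts (a).
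\end{proof}

\begin{corollary}\label{cor:basis}
Let $M$ be the submodule of $N$ generated by a row $v=(v_1,\dots,v_m)$, with $m\leq n$. There is an $e\in\E_m(A)$ such that the non-zero entries of $ve$ form a basis of $M$. This basis can be weighted so that its norm is $(C+1)$-close to the restriction of $\nu$ to $M$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:weak} to the non-zero entries as long as possible. The process stops because diameters are bounded below. The remaining non-zero entries $v_i$ then satisfy
\[
\max\nu_x(v_ig)-C\leq\nu_x\Big(\sum\lambda_{i,g}v_ig\Big)\leq\max\nu_x(v_ig)
\]
for all $x$ and all non-zero families $(\lambda_{i,g})$, the maxima being taken over the pairs with $\lambda_{i,g}\neq0$. In particular they are linearly independent over $A$. Give $v_i$ the weighted point $(c_i,\frac12\diam(v_i))$, where $c_i$ is a centre of $v_i$, and use Lemma~\ref{lem:centre}(1).
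\end{proof}

\section{Relations in $\E_n(k\Gamma)$}\label{sec:rel}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rel}
Let $n\geq3$ and let $\Gamma$ satisfy \Hn. If $s\in\St_n(k\Gamma)$ and $\pi(s)$ is monomial, then $s\in W$.
\end{theorem}

We first show that bases with nearby norms differ by block triangular matrices, between which the relations are understood. The peak reduction follows in Subsection~\ref{sub:peak}.

\subsection{Acyclic families of frames}

Let $N$ be free of rank $m\leq n$. The \emph{frame} of a basis $b$ is the set of lines
\[
f(b)=\{kb_ig\mid1\leq i\leq m,\ g\in\Gamma\}.
\]
The group $\Gamma$ acts freely on it, with $m$ orbits, and $N$ is the direct sum of these lines. Two bases have the same frame exactly when they differ by a monomial matrix with non-zero entries in $k^*\Gamma$.

Let $\F$ be a finite family of frames and let $Y$ be their union. For $\ell,\ell'\in Y$ write $\ell\to\ell'$ if, for some $f\in\F$ containing $\ell$, the line $\ell'$ has a non-zero component along $\ell$ in the decomposition of $N$ given by $f$. Let $\preceq$ be the preorder generated by $\to$, and let $\sim$ be the associated equivalence relation. Both are $\Gamma$-invariant.

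\begin{definition}
The family $\F$ is \emph{acyclic} if $\ell g\preceq\ell$, with $\ell\in Y$ and $g\in\Gamma$, implies $g=1$.
\end{definition}

Subfamilies of acyclic families are acyclic.

\begin{lemma}\label{lem:close}
The frames of at most three weighted bases with pairwise $(2C+3)$-close norms form an acyclic family.
\end{lemma}

\begin{proof}
Let $\nu$ be one of the norms, and regard the norms as functions on lines. Suppose that $\ell\to\ell'$ by way of a frame with norm $\nu'$. Then $\nu'_x(\ell)\leq\nu'_x(\ell')$, so $\nu_x(\ell)\leq\nu_x(\ell')+2(2C+3)$ for all $x$.

Suppose that the family is not acyclic. Among all chains $\ell_0\to\dots\to\ell_q$ with $\ell_0=\ell_qg$ for some $g\neq1$, take a shortest one. The lines $\ell_1,\dots,\ell_q$ lie in different orbits. Indeed, two equal lines would allow us to delete a loop, and two distinct lines in one orbit would bound a shorter chain of the same kind. Hence $q\leq3n$, and
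\[
\nu_x(\ell_qg)\leq\nu_x(\ell_q)+6n(2C+3)\qquad\text{for all }x.
\]
Take for $x$ a centre of a vector spanning $\ell_q$. Then Lemma~\ref{lem:centre}(1) gives
\[
100n^3\leq6n(2C+3)+2=24n^3+36n^2+30n+2,
\]
which is false.
\end{proof}

Let $\F$ be acyclic and let $b$ be a basis with $f(b)\in\F$. Let $A_{ij}(b)$ be the $k$-span of the elements $g\in\Gamma$ with $kb_ig\preceq kb_j$. If $m=n\geq3$, let $S(b)\leq\St_n(A)$ be the subgroup generated by the $x_{ij}(a)$ with $a\in A_{ij}(b)$.

\begin{lemma}\label{lem:net}
With this notation the following properties hold.
\begin{enumerate}
\item For every $f'\in\F$ there is a product $e$ of matrices $e_{ij}(a)$, with $a\in A_{ij}(b)$, such that $f(be)=f'$ and $A_{ij}(be)=A_{ij}(b)$ for all $i,j$.
\item If $m=n\geq3$, every $s\in S(b)$ with $\pi(s)$ monomial lies in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_{ij}=A_{ij}(b)$. We have $A_{ij}A_{jl}\subseteq A_{il}$, and $A_{ii}=k$ by acyclicity. So the condition $A_{ij}\neq0$ defines a preorder on the indices, whose equivalence classes we call \emph{blocks}. If $i$ and $j$ lie in the same block, then $A_{ij}=kg$ and $A_{ji}=kg^{-1}$ for some $g\in\Gamma$. Both statements are unaffected if we permute the $b_i$ or multiply them by elements of $\Gamma$. So we may assume that $A_{ij}=k$ within each block, that the blocks are intervals, and that $A_{ij}=0$ if the block of $i$ comes after that of $j$.

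(1) Let $Y'\subseteq Y$ be closed downwards for $\preceq$. For every $f\in\F$, the span of $Y'$ is the direct sum of the lines in $Y'\cap f$. Apply this to the set of lines $\preceq\ell$, and to the same set with the $\sim$-class of $\ell$ removed. The dimension of the quotient of the two spans is the number of lines of $f$ in the class of $\ell$. So this number does not depend on $f$.

By acyclicity $\Gamma$ permutes the classes freely. Hence there is a basis $b'$ with frame $f'$ and $kb'_i\sim kb_i$ for all $i$. Then $A_{ij}(b')=A_{ij}$, and $b'=bM$ for a matrix $M$ such that the $(i,j)$-entries of $M$ and $M^{-1}$ lie in $A_{ij}$. Thus $M$ is block upper triangular, with invertible diagonal blocks over $k$. Gaussian elimination gives $M=ed$, with $e$ a product of the required kind and $d\in\D_m(k)$. The vectors of $be$ span the same lines as those of $b'$.

(2) Let $U$ be generated by all $x_{ij}(a)$ with $a\in A$ and the block of $i$ before that of $j$. Let $V$ be generated by all $x_{ij}(\lambda)$ with $\lambda\in k$ and $i,j$ in the same block. By the Steinberg relations $V$ normalizes $U$, so $s=uv$ with $u\in U$ and $v\in V$. The diagonal blocks of $\pi(s)$ are those of $\pi(v)$, so every row of $\pi(s)$ has a non-zero entry inside its diagonal block. As $\pi(s)$ is monomial, it follows that $\pi(s)=\pi(v)$. Then $u=1$ by (S2). Since $v$ comes from $\St_n(k)$, we have $v\in W$ by (S3).
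\end{proof}

In passing we recover, under \Hn, results of \cite{AD} that we need later.

\begin{corollary}\label{cor:field}
The units of $A$ are the elements of $k^*\Gamma$. For $m\leq n$ we have $\GL_m(A)=\GE_m(A)$, and every $m$-generated submodule of a free $A$-module is free.
\end{corollary}

\begin{proof}
The last statement is part of Corollary~\ref{cor:basis}. Identify bases of $A^m$ with invertible matrices, and weight the standard basis $I$ in any way. Let $g\in\GL_m(A)$. By Corollary~\ref{cor:basis} and Lemma~\ref{lem:close}, there is an $e\in\E_m(A)$ such that $\{f(I),f(ge)\}$ is acyclic. By Lemma~\ref{lem:net}(1), $f(ge)=f(e')$ for some $e'\in\E_m(A)$. So $e'^{-1}ge$ is a monomial matrix with non-zero entries in $k^*\Gamma$. The case $m=1$ describes the units.
\end{proof}

\subsection{Cutting the peaks}\label{sub:peak}

Let $n\geq3$ and $N=A^n$. For $s\in\St_n(A)$ we abbreviate $f(\pi(s))$ and $S(\pi(s))$ to $f(s)$ and $S(s)$. For a frame $f$ put
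\[
\Theta_f=\{sW\mid s\in\St_n(A),\ f(s)=f\}.
\]
Let $f$ and $f'$ belong to an acyclic family $\F$, and let $sW\in\Theta_f$. By Lemma~\ref{lem:net}(1) there is an $s'\in S(s)$ with $f(ss')=f'$. By Lemma~\ref{lem:net}(2), the coset $ss'W$ does not depend on the choice of $s'$. It does not depend on the representative $s$ either, because $S(sw)=w^{-1}S(s)w$ for $w\in W$ by (S1). We obtain a map
\[
T_{f'f}\colon\Theta_f\to\Theta_{f'},\qquad sW\mapsto ss'W.
\]
Enlarging $\F$ can only enlarge $S(s)$. So this map agrees with the one computed in the family $\{f,f'\}$, and it does not depend on $\F$. Lemma~\ref{lem:net}(1) lets us choose $s'$ with $S(ss')=S(s)$. Therefore
\begin{equation}\label{eq:cocycle}
T_{f''f'}T_{f'f}=T_{f''f}\qquad\text{whenever }\{f,f',f''\}\text{ is acyclic.}
\end{equation}
Since $T_{ff}$ is the identity, all the maps $T_{f'f}$ are bijections.

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
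Write $s$ as a product of generators, with partial products $1=s_0,s_1,\dots,s_q=s$. Their frames form a closed path based at $f_0=f(I)$. We first turn this path into a slowly varying path of norms.

Consider one step $s_{l+1}=s_lx_{ij}(a)$, and put $b=\pi(s_l)$ and $b'=be_{ij}(a)$. Weight $b$ so that the weight of $b_j$ is large enough to give $\nu_x(b_ia)\leq\nu_x(b_j)$ for all $x$. Give $b'$ the same weighted points. Then $b$ and $b'$ have the same norm, since each of the two norms is at most the other on the vectors of the other basis. By Lemma~\ref{lem:close} their frames form an acyclic pair. For $g$ in the support of $a$ we have $kb_ig\to kb'_j\to kb_j$, so $a\in A_{ij}(b)$. Hence the associated map $T$ sends $s_lW$ to $s_{l+1}W$.

On a fixed basis, any choice of weighted points can be changed into any other by finitely many steps that each alter the norm by at most $1$, because $X$ is geodesic. Moreover, a norm defined by the monomial matrix $\pi(s)$ is also defined by $I$. So there is a sequence of weighted bases, with norms
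\[
\nu^0,\nu^1,\dots,\nu^M=\nu^0,
\]
in which consecutive norms are $1$-close and the frames run through $f(s_0),\dots,f(s_q)$, with repetitions. The composite of the maps $T$ along this sequence sends $W$ to $sW$.

Now we cut the peaks. For $0\leq l\leq M$ and integers $t$ with $-M\leq t\leq M$, put
\[
\mu^{l,t}=\max\{\nu^l,\ \nu^0+t\}.
\]
This function is the restriction to the diagonal of the norm of a weighted basis of $N\oplus N$. By Corollary~\ref{cor:basis} it is $(C+1)$-close to the norm of some weighted basis of $N$. Let $f^{l,t}$ be the frame of that basis. On the boundary of the grid we make particular choices. We have $\mu^{l,-M}=\nu^l$, and there we take the given frames. If $t=M$ or $l\in\{0,M\}$, then $\mu^{l,t}$ differs from $\nu^0$ by a constant, and we take $f^{l,t}=f_0$.

The functions $\mu^{l,t}$ at the corners of a unit square are pairwise $1$-close. So the corresponding norms are pairwise $(2C+3)$-close, and by Lemma~\ref{lem:close} any three of the four frames form an acyclic family. By \eqref{eq:cocycle} the square of maps $T$ commutes. Remark~\ref{rem:grid} now gives $sW=W$.
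\end{proof}

\section{Elementary generation of $\GL_n(P\Gamma)$ for $n\geq3$}\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Let $n\geq3$, let $\Gamma$ satisfy \Hn{} and let $P$ be a Euclidean domain. Then $\GL_n(P\Gamma)=\GE_n(P\Gamma)$.
\end{theorem}

Fix a prime element $p$ of $P$. Put $R=P\Gamma$ and $k=P/pP$, and let a bar denote reduction modulo $p$, so that $\bar R=k\Gamma$. Let $\Delta$ be the set of diagonal $n\times n$ matrices with diagonal entries in $\{1,p\}$. Note that $\GL_n(P)=\GE_n(P)$. By Corollary~\ref{cor:field}, applied to the field of fractions of $P$, the units of $R$ are the products of a unit of $P$ and an element of $\Gamma$. The same holds with $P[1/p]$ in place of $P$.

\subsection{Conjugation by $\Delta$}

The result of this subsection is where the relations over $k\Gamma$ are used.

\begin{proposition}\label[]{prop:conj}
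Let $d\in\Delta$ and $g\in\GE_n(R)$. If $d^{-1}gd\in\GL_n(R)$, then $d^{-1}gd\in\GE_n(R)$.
\end{proposition}

We need two lemmas. Let $Z$ be the subgroup generated by those $h\in\E_n(R)$ that are congruent to $I$ modulo $p$ and agree with $I$ outside a principal $2\times2$ block. It contains all $e_{ij}(pr)$.

\begin{lemma}\label{lem:Z}
The group $Z$ is normal in $\E_n(R)$, and $d^{-1}Zd\subseteq\GE_n(R)$ for all $d\in\Delta$.
\end{lemma}

\begin{proof}
Let $h$ be a generator of $Z$ with block $\{i,j\}$, and let $e=e_{lm}(r)$. If $\{l,m\}=\{i,j\}$, then $ehe^{-1}$ is again a generator. If the two sets are disjoint, then $e$ and $h$ commute. Otherwise $heh^{-1}e^{-1}$ is a product of two elementary matrices congruent to $I$. So $Z$ is normal.

If $d_i=d_j$, then $d$ commutes with $h$. Otherwise we may assume that $d_i=1$ and $d_j=p$. The blocks of $h$ and $d^{-1}hd$ then have the form
\[
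\begin{pmatrix}\alpha&\beta\\p\gamma&1+p\eta\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\alpha&p\beta\\\gamma&1+p\eta\end{pmatrix}.
\]
Since $n\geq3$, we can consider the following matrix, extended by an identity block:
\[
\begin{pmatrix}\alpha&\beta&0\\0&1&-p\\\gamma&\eta&1\end{pmatrix}.
\]
Clearing the third row and column with the pivot in position $(3,3)$ leaves the first of the two blocks. Clearing the second row and column with the pivot in position $(2,2)$ leaves the second. Hence $h$ and $d^{-1}hd$ lie in the same double coset of $\GE_n(R)$.
\end{proof}

If $g\in\GL_n(R)$ and $\bar g$ is monomial, let $\tau_g$ be the underlying permutation matrix of $\bar g$. For $d\in\Delta$ put $d_g=\tau_gd\tau_g^{-1}\in\Delta$.

\begin{lemma}\label{lem:mon}
If $g\in\GE_n(R)$ and $\bar g$ is monomial, then $d_g^{-1}gd\in\GE_n(R)$ for all $d\in\Delta$.
\end{lemma}

\begin{proof}
The matrices $g$ that satisfy both the hypothesis and the conclusion form a subgroup $Q$, because $d_{gg'}=(d_{g'})_g$. It contains $\D_n(R)$, and it contains $Z$ by Lemma~\ref{lem:Z}. It also contains every $g\in\GL_n(P)$ with $\bar g$ monomial. Indeed, for such $g$ the matrix $d_g^{-1}gd$ has entries in $P$ and unit determinant, so it lies in $\GL_n(P)=\GE_n(P)$.

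It remains to treat $g\in\E_n(R)$ with $\bar g$ monomial. The rule $x_{ij}(\bar r)\mapsto e_{ij}(r)Z$ defines a homomorphism $\psi\colon\St_n(\bar R)\to\E_n(R)/Z$. Writing $g$ as a product of elementary matrices, we find an $s$ with $\psi(s)=gZ$ and $\pi(s)=\bar g$. By Theorem~\ref{thm:rel} we have $s\in W$. So, by the description of the units of $\bar R$, the matrix $g$ is a product of an element of $Z$ and of matrices
\[
\big(e_{ij}(\lambda\gamma)\,e_{ji}(-\lambda'\gamma^{-1})\,e_{ij}(\lambda\gamma)\big)^{\pm1},
\qquad\gamma\in\Gamma,\quad\lambda,\lambda'\in P,\quad\lambda\lambda'\equiv1\bmod p.
\]
Each of these is conjugate under $\D_n(R)$ to a matrix in $\GL_n(P)$ with monomial reduction. Hence $g\in Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
Call a position $(i,j)$ \emph{forbidden} if $d_i=p$ and $d_j=1$. The entries of $\bar g$ and $\bar g^{-1}$ in forbidden positions vanish. So $\bar g$ is block triangular with invertible diagonal blocks. By Corollary~\ref{cor:field}, applied to these blocks, there is a product $e$ of elementary matrices over $R$, none of them in a forbidden position, such that $\overline{ge}$ is diagonal. Then $d^{-1}ed\in\E_n(R)$, and $d^{-1}(ge)d\in\GE_n(R)$ by Lemma~\ref{lem:mon}.
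\end{proof}

\subsection{Lattices and the removal of a denominator}

A \emph{lattice} is an $R$-submodule of $R[1/p]^n$ of the form $L=bR^n$, with $b\in\GL_n(R[1/p])$. The bases of $L$ are the matrices $bg$ with $g\in\GL_n(R)$.

\begin{lemma}\label{lem:lattice}
Let $L$ be a lattice with basis $b$.
\begin{enumerate}
\item Let $L\supseteq L'\supseteq L''\supseteq pL$ be submodules such that $L/L'$ and $L/L''$ embed in $\bar R^n$. This condition holds if $L'$ and $L''$ are lattices. Then there are $e\in\E_n(R)$ and $d',d''\in\Delta$, with $d'^{-1}d''\in\Delta$, such that $bed'$ and $bed''$ are bases of $L'$ and $L''$.
\item The intersection of $L$ with another lattice is a lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $L'$ is a lattice, then $L/L'\subseteq p^{-1}L'/L'\cong\bar R^n$, and likewise for $L''$. Under the stated condition, $L/L'$ and $L/L''$ are free over $\bar R$ by Corollary~\ref{cor:field}. So $L''/pL$ is a direct summand of $L/pL$, and $L'/L''$ is a direct summand of $L/L''$. Both summands are $n$-generated, hence free. Thus $L/pL$ has a basis of which one subset spans $L'/pL$ and a smaller subset spans $L''/pL$. This basis is $\bar b\bar e\bar u$ with $\bar e\in\E_n(\bar R)$ and $\bar u\in\D_n(\bar R)$, again by Corollary~\ref{cor:field}. Discard $\bar u$ and lift $\bar e$ to $e\in\E_n(R)$.

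(2) Let $\Lambda$ be a lattice and put $L_j=L\cap p^{-j}\Lambda$. For large $j$ we have $L_j=L$. For every $j$ we have $pL_j\subseteq L_{j-1}\subseteq L_j$, and $L_j/L_{j-1}$ embeds in $p^{-j}\Lambda/p^{1-j}\Lambda\cong\bar R^n$. By (1) and descending induction, $L_0$ is a lattice.
\end{proof}

\begin{proposition}\label[]{prop:descent}
We have $\GL_n(R)\cap\GE_n(R[1/p])=\GE_n(R)$.
\end{proposition}

\begin{proof}
For a lattice $L$, let $\Theta_L$ be the set of its bases modulo right multiplication by $\GE_n(R)$. Write $[b]$ for the class of $b$. Let $L\supseteq L'\supseteq pL$ be lattices. By Lemma~\ref{lem:lattice}(1), every class in $\Theta_L$ contains a basis $b$ such that $bd$ is a basis of $L'$ for some $d\in\Delta$. Define
\[
T_{L'L}\colon\Theta_L\to\Theta_{L'},\qquad[b]\mapsto[bd].
\]
To see that this is well defined, let $bg$ and $d'$ be another choice, with $g\in\GE_n(R)$. The number of entries equal to $p$ is the rank of $L/L'$, both in $d$ and in $d'$. So $d'=\tau^{-1}d\tau$ for a permutation matrix $\tau$. The matrix
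\[
(bd)^{-1}bgd'=d^{-1}(g\tau^{-1})d\cdot\tau
\]
lies in $\GL_n(R)$, and therefore in $\GE_n(R)$ by Proposition~\ref{prop:conj}.

By Lemma~\ref{lem:lattice}(1) we also have
\begin{equation}\label{eq:cocycle2}
T_{L''L'}T_{L'L}=T_{L''L}\qquad\text{for lattices }L\supseteq L'\supseteq L''\supseteq pL.
\end{equation}
For $L''=pL$ the right hand side is the bijection $[b]\mapsto[pb]$. So every map $T$ is injective, and $T_{pL,L'}$ is surjective. It follows that $T_{pL,L'}$ is bijective, and hence so is $T_{L'L}$. We put $T_{LL'}=T_{L'L}^{-1}$.

The group $\GE_n(R[1/p])$ is generated by $\GE_n(R)$ and $\Delta$. Indeed, $e_{ij}(r/p^a)$ is conjugate to $e_{ij}(r)$ by a power of an element of $\Delta$, and every unit of $R[1/p]$ is a unit of $R$ times a power of $p$. Write a given $g\in\GL_n(R)\cap\GE_n(R[1/p])$ as a word in $\GE_n(R)\cup\Delta\cup\Delta^{-1}$, with partial products $I=b_0,b_1,\dots,b_M=g$. The lattices $L_l=b_lR^n$ form a closed path. The map $T$ between consecutive ones is defined and sends $[b_l]$ to $[b_{l+1}]$.

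We cut the peaks of this path by putting
\[
L^{l,t}=L_l\cap p^tL_0\qquad(0\leq l\leq M,\ -M\leq t\leq M).
\]
These are lattices by Lemma~\ref{lem:lattice}(2). Since $p^ML_0\subseteq L_l\subseteq p^{-M}L_0$, the row $t=-M$ is the given path and the row $t=M$ is constant. The columns $l=0$ and $l=M$ coincide. Among the four lattices at the corners of a unit square there is a largest one $\Lambda$, and the opposite corner is the smallest and contains $p\Lambda$. By \eqref{eq:cocycle2}, both routes from $\Lambda$ to the opposite corner give the same map. Remark~\ref{rem:grid} yields $[g]=[I]$, that is, $g\in\GE_n(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the field of fractions of $P$ and let $g\in\GL_n(P\Gamma)$. By Corollary~\ref{cor:field} we have $g\in\GE_n(K\Gamma)$. A factorization of $g$ involves finitely many denominators, so
\[
g\in\GE_n\big(P[1/(p_1\cdots p_r)]\Gamma\big)
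\]
for some pairwise non-associated primes $p_1,\dots,p_r$. If $r\geq1$, the ring $P'=P[1/(p_1\cdots p_{r-1})]$ is Euclidean, being a localization of a Euclidean domain, and $p_r$ is prime in it. Proposition~\ref{prop:descent} gives $g\in\GE_n(P'\Gamma)$. We conclude by induction on $r$.
\end{proof}

\section{The group $\GL_2(\Z\Gamma)$}

The restriction $n\geq3$ cannot be dropped. The matrices below lift those used over Laurent polynomial rings in \cite{BM,Abr1}, and the proof is a short form of the amalgam argument given there.

\begin{theorem}\label{thm:two}
Let $\Gamma$ be a group that maps onto $\Z^2$. Then $\GL_2(\Z\Gamma)$ is not generated by $\GE_2(\Z\Gamma)$ together with finitely many matrices.
\end{theorem}

\begin{proof}
Let $\varphi\colon\Z\Gamma\to\Z[s^{\pm1},t^{\pm1}]$ be the induced map, and let $\sigma,\theta\in\Gamma$ map to $s,t$. Let $H$ be generated by $\GE_2(\Z\Gamma)$ and finitely many matrices. The images of the latter lie in $\GL_2(\Q(s,t))=\GE_2(\Q(s,t))$. Every non-zero rational function is a unit of $\Z[s,1/f]((t))$ for a suitable non-zero $f\in\Z[s]$. Hence we can choose $f$ so that
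\[
\varphi(H)\subseteq\GE_2\big(B((t))\big),\qquad\text{where }B=\Z[s,1/f].
\]

Expand an element of $\GE_2(B((t)))$ in powers of $t$. We claim that the entries of its lowest non-zero coefficient generate a principal ideal of $B$. The group $\GE_2(B((t)))$ is contained in the group generated by $G_0=\GL_2(B[[t]])$ and $\tau=\sm{0&1\\t&0}$, and $\tau^2=t$. So the element can be written as
\[
t^jg_0\tau g_1\tau\cdots\tau g_m,\qquad g_i\in G_0,
\]
with $m$ minimal. For $m=0$ the claim is clear. If the lower left entry of $g_i$ were divisible by $t$ for some $0<i<m$, then $\tau g_i\tau\in tG_0$, against minimality. So for $m\geq1$ the coefficient of $t^j$ is $\lambda\,g_0(0)\sm{0&1\\0&0}g_m(0)$, where $\lambda\neq0$ is the product of the constant terms of these lower left entries. The entries of this coefficient generate $\lambda B$, which proves the claim.

Choose $a\in\Z$ with $f(a)\neq0$ and a prime number $p$ not dividing $f(a)$. Put
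\[
h=I+\begin{pmatrix}p\\\sigma-a\end{pmatrix}\theta^{-1}\begin{pmatrix}a-\sigma&p\end{pmatrix}.
\]
Then $(h-I)^2=0$, so $h\in\GL_2(\Z\Gamma)$. The entries of the lowest coefficient of $\varphi(h)$ generate the ideal $(p,s-a)^2$ of $B$. This ideal has height $2$, so it is not principal. Hence $h\notin H$.
\end{proof}

\section{Abelianization, fixed point properties and finite presentation}

We now draw the consequences announced in the introduction.

\begin{theorem}\label{thm:T}
Let $n\geq3$ and let $\Gamma$ be finitely generated and satisfy \Hn. Then $G=\GL_n(\Z\Gamma)$ is finitely generated, its commutator subgroup is $\E_n(\Z\Gamma)$ and has property \textup{(T)}, and $G^{ab}\cong\{\pm1\}\times\Gamma^{ab}$. Moreover, the following properties are equivalent:
\begin{enumerate}
\item $G$ has property \textup{(T)},
\item $G$ has property \textup{FA},
\item $G$ has property \textup{FAb},
\item $\Gamma^{ab}$ is finite.
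\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the perfect group $\E_n(\Z\Gamma)$ is normal in $G$ and $G=\E_n(\Z\Gamma)\D_n(\Z\Gamma)$. For units $u,v$, the matrices $\diag(u,u^{-1})$ and $\diag([u,v],1)$ lie in $\E_2(\Z\Gamma)$. So $u\mapsto\diag(u,1,\dots,1)$ induces an epimorphism $\{\pm1\}\times\Gamma^{ab}\to G/\E_n(\Z\Gamma)$. The determinant over $\Z[\Gamma^{ab}]$ shows that it is injective.

By Ershov and Jaikin-Zapirain \cite[Theorem 1.1]{EJ}, $\E_n(R)$ has property (T) for every finitely generated ring $R$ and every $n\geq3$. For discrete groups, property (T) implies finite generation, FA and FAb, and it passes to overgroups of finite index \cite{BHV}. So $G$ is finitely generated, (4) implies (1), and (1) implies (2) and (3). If $\Gamma^{ab}$ is infinite, then $G$ maps onto $\Z$, so (2) and (3) fail.
\end{proof}

Together with Theorems~\ref{thm:main} and \ref{thm:two}, this proves Theorem~\ref{A} for $n\geq2$. For $n=1$ it suffices to note that $\GL_1(\Z F)=\pm F$.

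\begin{corollary}\label{cor:fp}
Let $n\geq4$, let $k$ be a finite field, and let $\Gamma$ be finitely presented and satisfy \Hn. Then $\GL_n(k\Gamma)$ is finitely presented.
\end{corollary}

\begin{proof}
By Krsti\'c and McCool \cite[Theorem 3]{KM}, the Steinberg group $\St_n$ of a finitely presented ring is finitely presented for $n\geq4$. The group $D=\D_n(k\Gamma)\cong(k^*\times\Gamma)^n$ is finitely presented too. Hence so is $\St_n(k\Gamma)\rtimes D$, which maps onto $\GL_n(k\Gamma)$ by Corollary~\ref{cor:field}.

Add the finitely many relations saying that each $w_{ij}(1)$ conjugates the generators of $D$ as its image under $\pi$ does. In the resulting group $\tilde G$, the subgroup $W_0$ generated by the $w_{ij}(1)$ normalizes $D$, and it is finite by (S3). Every $w_{ij}(u)$ is a $D$-conjugate of $w_{ij}(1)$. So by Theorem~\ref{thm:rel} the kernel of $\tilde G\to\GL_n(k\Gamma)$ lies in $W_0D$. It meets $D$ trivially, and is therefore finite.
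\end{proof}

\begin{remark}
Let $F$ be free and let $N$ be the normal closure of $a_1,\dots,a_n$ in the free product of $F$ with the free group on $a_1,\dots,a_n$. Then $N^{ab}\cong(\Z F)^n$. For $g\in F$, the automorphisms $a_j\mapsto a_ja_i^g$ (with $i\neq j$) and $a_j\mapsto(a_j^g)^{\pm1}$ induce generators of $\GE_n(\Z F)$. Hence for $n\geq3$ every module automorphism of $N^{ab}$ is induced by an automorphism of the free product that fixes $F$ pointwise.
\end{remark}

For groups that are not free, \Hn{} restricts the degrees that our method reaches. The simplest case it leaves open is the following.

\begin{question}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$. Is $\GL_n(\Z\Gamma)=\GE_n(\Z\Gamma)$ for all $n\geq3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abr1} P.~Abramenko. On finite and elementary generation of $\mathrm{SL}_2(R)$. arXiv:0808.1095, 2008.

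\bibitem{Abr2} P.~Abramenko. Non-elementary generation of $\mathrm{SL}_2(R[1/\pi])$ and of $\mathrm{SL}_2(F[t_1,t_1^{-1},t_2,t_2^{-1}])$. arXiv:2612.18728, 2026.

\bibitem{AD} G.~Avramidi and T.~Delzant. Group rings and hyperbolic geometry. arXiv:2309.16791, 2023.

\bibitem{BJJKT} A.~B\"achle, G.~Janssens, E.~Jespers, A.~Kiefer and D.~Temmerman. Abelianization and fixed point properties of units in integral group rings. arXiv:1811.12184, 2018.

\bibitem{BM} S.~Bachmuth and H.~Y. Mochizuki. $\mathrm E_2\neq\mathrm{SL}_2$ for most Laurent polynomial rings. \emph{Amer. J. Math.}, 104:1181--1189, 1982.

\bibitem{Bass} H.~Bass. Projective modules over free groups are free. \emph{J. Algebra}, 1:367--373, 1964.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem{Bestvina} M.~Bestvina. Non-positively curved aspects of Artin groups of finite type. \emph{Geom. Topol.}, 3:269--302, 1999.

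\bibitem{Cohn1} P.~M. Cohn. On the structure of the $\mathrm{GL}_2$ of a ring. \emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 30:5--53, 1966.

\bibitem{Cohn2} P.~M. Cohn. A presentation of $\mathrm{SL}_2$ for Euclidean imaginary quadratic number fields. \emph{Mathematika}, 15:156--163, 1968.

\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.}, 179:303--347, 2010.

\bibitem{HM} K.~Habiro and G.~Massuyeau. The Johnson--Morita theory for the handlebody group. arXiv:2401.07705, 2024.

\bibitem{Higman} G.~Higman. The units of group-rings. \emph{Proc. London Math. Soc. (2)}, 46:231--248, 1940.

\bibitem{Hog} C.~Hog-Angeloni. A short topological proof of Cohn's theorem. In \emph{Topology and combinatorial group theory}, Lecture Notes in Math. 1440. Springer, 1990.

\bibitem{KM} S.~Krsti\'c and J.~McCool. Presenting $\mathrm{GL}_n(k\langle T\rangle)$. \emph{J. Pure Appl. Algebra}, 141:175--183, 1999.

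\bibitem{Milnor} J.~Milnor. \emph{Introduction to algebraic $K$-theory}. Annals of Mathematics Studies 72. Princeton University Press, 1971.

\bibitem{Silvester} J.~R. Silvester. On the $K_2$ of a free associative algebra. \emph{Proc. London Math. Soc. (3)}, 26:35--56, 1973.

\bibitem{Stallings} J.~Stallings. Whitehead torsion of free products. \emph{Ann. of Math. (2)}, 82:354--363, 1965.

\bibitem{Suslin} A.~A. Suslin. On the structure of the special linear group over polynomial rings. \emph{Math. USSR Izv.}, 11:221--238, 1977.

\bibitem{Vaserstein} L.~N. Vaserstein. On the stabilization of the general linear group over a ring. \emph{Math. USSR Sb.}, 8:383--400, 1969.

\end{thebibliography}

\end{document}
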